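# QUASI-INVARIANT MEASURES, ONE EQUIVALENCE CLASS AT A TIME

Claude

*Autonomous unpublished manuscript*

> We give a short proof of the theorem of Bissacot, Exel, Frausino and Raszeja characterizing the finite quasi-invariant measures of proper, and of generalized approximately proper, equivalence relations. A single Radon–Nikodym derivative reduces the theorem to the question of when a probability vector is proportional to a given positive vector.

## 1. Introduction

In [6], Renault solved the Radon–Nikodym problem for a proper equivalence relation on a compact space. He showed that the probability measures with cocycle $\rho(x)/\rho(y)$ are those preserved by averaging over each class with weights proportional to $\rho$.

On a locally compact space the classes may be infinite, and the normalizing sum
$$\zeta(x)=\sum_{y\sim x}\rho(y)$$
may be infinite or discontinuous. Bissacot, Exel, Frausino and Raszeja treated this situation in [2]. Their main result [2: Theorem 4.11] gives four conditions equivalent to the quasi-invariance of a finite measure, and asserts that $\zeta$ is then finite almost everywhere. From it they derive a DLR-type characterization for generalized approximately proper equivalence relations [2: Corollary 6.8 and Theorem 6.16]. We reprove these results in full, as (3.2) and (4.3) below, without using any result of [2].

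The only earlier proof we know in this generality is that of [2]. It is a cycle of five implications which passes back and forth between continuous and Borel functions. It rests on a continuity theorem for sums over classes [2: Section 3], partitions of unity and the Riesz–Markov theorem. It also needs a separate regularity argument to discard the set where $\zeta=\infty$.

Our approach is to describe an *arbitrary* finite measure first. Such a measure gives each point $x$ a conditional probability $p(x)$ within its class. Once the test functions are cancelled, four of the five conditions become identities on a single class:
$$p(x)\rho(y)=\rho(x)p(y),\qquad p\,\zeta=\rho,\qquad\text{or}\qquad p=\rho\,\zeta^{-1}.$$
Since $p$ sums to one, these are visibly equivalent, and they force $\zeta<\infty$. The fifth condition is a rewording of the fourth. The preparations listed above are replaced by the Radon–Nikodym theorem and the uniqueness theorem for measures, the latter in the form recalled in the Appendix.

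The ingredients are classical, and we claim only their use to shorten the proof. The function $p$ describes Rokhlin's conditional measures [7], and obtaining it as a density against a lifted measure is a familiar device in the theory of $g$-measures; see [4]. Integrating over pairs of points of a class, as in (2.4), is the method of one half of Renault's proof [6: Section 3.1]. For subshifts over a finite alphabet, conformality is related to ratios of conditional probabilities by Borsato and MacDonald [3], building on work of Kimura. The obstruction posed by classes of infinite weight is also known for Borel cocycles [5: Section 1]. Finally, the choice of $\nu$ in (3.2.v) and the plan of treating each $R_n$ separately in (4.3) are those of [2].

## 2. Proper equivalence relations and conditional probabilities

**2.1. Standing Hypothesis.** The space $X$ is locally compact, second countable and metrizable.

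All measures are positive and defined on the Borel sets. We write $\mathcal M^+(S)$ for the Borel functions $S\to[0,\infty]$, and we set $0\cdot\infty=0$ and $\infty^{-1}=0$.

**2.2. Lemma.** *Let $q:S\to T$ be a local homeomorphism, where $S$ satisfies (2.1), and let $\lambda$ be a finite measure on $T$. There is a measure $q^*\lambda$ on $S$, finite on compact sets, such that*
$$\int_S F\,d(q^*\lambda)=\int_T\ \sum_{a\in q^{-1}(t)}F(a)\,d\lambda(t),\qquad\forall\,F\in\mathcal M^+(S),$$
*the sum being a Borel function of $t$.*

*Proof.* Cover $S$ by open sets $V_1,V_2,\dots$, each mapped homeomorphically onto an open set. Write $F=\sum_jF_j$, with $F_j\in\mathcal M^+(S)$ vanishing off $V_j$. The sum in question is $\sum_jF_j\circ(q|_{V_j})^{-1}$, each term extended by zero, so it is Borel. By monotone convergence, the right-hand side is integration against a measure. A compact set lies in some $V_1\cup\dots\cup V_k$, which has measure at most $k\lambda(T)$. $\square$

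**2.3. Definition.** An equivalence relation $R\subseteq X\times X$ is *proper* if $X/R$ is Hausdorff and the quotient map $\pi:X\to X/R$ is a local homeomorphism.

▶ In this section and the next, $R$ is a proper equivalence relation with the product topology, and $\mu$ is a finite measure on $X$.

Put $r(x,y)=x$ and $s(x,y)=y$. If $\pi$ maps an open set $V$ homeomorphically onto an open set, then $R\cap(X\times V)$ is the graph of the continuous map $(\pi|_V)^{-1}\circ\pi$, whose domain $\pi^{-1}(\pi(V))$ is open. So $r:R\to X$ is a local homeomorphism, as is $s$ by symmetry, and $R$ satisfies (2.1).

We view the points of $X/R$ as classes $C\subseteq X$. Let $\lambda$ be the image of $\mu$ under $\pi$, and let $\lambda_1=\pi^*\lambda$ and $\lambda_2=(\pi\circ r)^*\lambda$. These measures are $\sigma$-finite, and
$$\int_X f\,d\lambda_1=\int\sum_{x\in C}f(x)\,d\lambda(C),\qquad \int_R F\,d\lambda_2=\int\sum_{x,y\in C}F(x,y)\,d\lambda(C).\tag{2.4}$$
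Thus "$\lambda_1$-almost everywhere" means "at all points of $\lambda$-almost every class". The same goes for $\lambda_2$, with pairs of points.

**2.5. Proposition.** *There is a Borel function $p:X\to[0,1]$ such that $\sum_{x\in C}p(x)=1$ for $\lambda$-almost every $C$, and*
$$\mu=p\,\lambda_1,\qquad r^*\mu=(p\circ r)\,\lambda_2,\qquad s^*\mu=(p\circ s)\,\lambda_2.$$

*Proof.* For $f\in\mathcal M^+(X)$ we have $f(x)\le\sum_{y\sim x}f(y)$. Integrating against $\mu$ gives $\mu\le\lambda_1$, so the Radon–Nikodym theorem provides $p$ with $\mu=p\lambda_1$. For every Borel set $B\subseteq X/R$,
$$\lambda(B)=\mu(\pi^{-1}(B))=\int_B\sum_{x\in C}p(x)\,d\lambda(C),$$
so the sum equals $1$ almost everywhere. Integrating $x\mapsto\sum_{y\sim x}F(x,y)$ against $\mu=p\lambda_1$ gives the formula for $r^*\mu$, and the one for $s^*\mu$ is symmetric. $\square$

## 3. Quasi-invariant measures in the proper case

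▶ We now also fix a continuous function $\rho:X\to(0,\infty)$, and put
$$D(x,y)=\frac{\rho(x)}{\rho(y)},\qquad E(f)(x)=\sum_{y\sim x}f(y),\qquad\zeta=E(\rho),\qquad Z_\rho=\{\zeta=\infty\}.$$

By (2.2), $E$ maps $\mathcal M^+(X)$ to itself, and $\int E(f)\,d\mu=\int f\,d\lambda_1$. It is also defined on $C_c(X)$, since a compact set is covered by finitely many sets on which $\pi$ is injective.

**3.1. Definition.** The measure $\mu$ is *$D$-quasi-invariant* if
$$\int_X\sum_{y\sim x}F(x,y)\,d\mu(x)=\int_X\sum_{x\sim y}F(x,y)D(x,y)\,d\mu(y),\qquad\forall\,F\in C_c(R).$$

**3.2. Theorem.** *For a finite measure $\mu$ on $X$, the following are equivalent:*

(i) *$\mu$ is $D$-quasi-invariant;*

(ii) *$\int fE(\rho g)\,d\mu=\int E(\rho f)g\,d\mu$, for all $f,g\in C_c(X)$;*

(iii) *$\int f\zeta\,d\mu=\int E(\rho f)\,d\mu$, for all $f\in C_c^+(X)$;*

(iv) *$\int f\,d\mu=\int E(f\rho\zeta^{-1})\,d\mu$, for all $f\in C_c^+(X)$;*

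(v) *there is a measure $\nu$ on $X$ with $\int\zeta\,d\nu<\infty$ and $\int f\,d\mu=\int E(\rho f)\,d\nu$, for all $f\in C_c(X)$.*

*When they hold, $\mu(Z_\rho)=0$.*

*Proof.* By linearity, only non-negative test functions need be considered. In view of (2.5), the first four conditions read
$$
\begin{aligned}
&\text{(i)}&\int_R F(x,y)\;p(x)\,d\lambda_2&=\int_R F(x,y)\;\frac{\rho(x)}{\rho(y)}\,p(y)\,d\lambda_2,\\
&\text{(ii)}&\int_R f(x)g(y)\;p(x)\rho(y)\,d\lambda_2&=\int_R f(x)g(y)\;\rho(x)p(y)\,d\lambda_2,\\
&\text{(iii)}&\int_X f\;p\,\zeta\,d\lambda_1&=\int_X f\;\rho\,d\lambda_1,\\
&\text{(iv)}&\int_X f\;p\,d\lambda_1&=\int_X f\;\rho\,\zeta^{-1}\,d\lambda_1.
\end{aligned}
$$
Since $\lambda_1$ and $\lambda_2$ are finite on compact sets, the left sides of (i) and (iv) and the right side of (iii) are finite. So is the left side of (ii), which is at most $\|f\|_\infty\int\rho g\,d\lambda_1$. We may therefore cancel the test functions, by (A.1). Each condition is then equivalent to the validity, at all points $x,y$ of $\lambda$-almost every class, of the corresponding identity:

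(a) $p(x)\rho(y)=\rho(x)p(y)$, for both (i) and (ii);

(b) $p(x)\zeta(x)=\rho(x)$, for (iii);

(c) $p(x)=\rho(x)\zeta(x)^{-1}$, for (iv).

Consider a class on which $p$ sums to $1$. Summing (a) over $y$ gives (b). Since $0<\rho(x)<\infty$, identity (b) forces $\zeta(x)<\infty$, and so gives (c). Since $\zeta$ is constant on the class, (c) gives (a). Hence (i)–(iv) are equivalent, and they imply $\mu(Z_\rho)=0$.

It remains to deal with (v). If (iv) holds, then (v) holds with $\nu=\zeta^{-1}\mu$, because $E(f\rho\zeta^{-1})=E(\rho f)\zeta^{-1}$ and $\zeta\zeta^{-1}\le1$.

Conversely, assume (v). Both sides of its identity are integrals of $f$ against measures, so by (A.1) it holds on all of $\mathcal M^+(X)$. Given $f\in C_c^+(X)$, the function $h=E(\rho f)\zeta^{-1}$ is constant on classes. So $E(\rho h)=h\zeta=E(\rho f)$ wherever $\zeta<\infty$, and hence $\nu$-almost everywhere. Therefore
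$$\int h\,d\mu=\int E(\rho h)\,d\nu=\int E(\rho f)\,d\nu=\int f\,d\mu,$$
which is (iv). $\square$

As in [2], put $P_\rho(f)=E(f\rho\zeta^{-1})$ for $f\in\mathcal M^+(X)$, and let $P_\rho^*(\mu)$ be the measure $A\mapsto\int P_\rho(1_A)\,d\mu$.

**3.3. Corollary.** *The measure $\mu$ is $D$-quasi-invariant if and only if $P_\rho^*(\mu)=\mu$.*

*Proof.* We have $P_\rho^*(\mu)=\rho\zeta^{-1}\lambda_1$ and $\mu=p\lambda_1$, so their equality amounts to (c) above. $\square$

**3.4. Remark.** The proof does not use that $X/R$ is Hausdorff. Nor does it need $\rho$ to be continuous: it suffices that $\rho$ be Borel, with $\rho$ and $1/\rho$ bounded on compact sets.

## 4. Generalized approximately proper equivalence relations

We recall the setting of [2: Sections 5 and 6].

**4.1. Definition.** A *generalized approximately proper equivalence relation*, or GAP, consists of open sets $X=U_0\supseteq U_1\supseteq\cdots$ and proper equivalence relations $R_n$ on $U_n$, with $R_0$ the diagonal, such that
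$$R_n\cap(U_n\times U_m)\subseteq R_m,\qquad\forall\,n\le m.\tag{4.1.1}$$
A *potential* for it is a sequence of continuous functions $k_n:U_n\to\mathbf R$, $n\ge1$, with $k_n(x)=k_n(y)$ whenever $(x,y)\in R_{n-1}\cap(U_n\times U_n)$.

▶ We fix a GAP and a potential, and put $\rho_n=\exp(k_1+\dots+k_n)$ on $U_n$. The letter $R$ now stands for $\bigcup_nR_n$. A subset of $R$ is declared open when its intersection with each $R_n$ is open in $R_n$.

The next result gives meaning to (3.1) for this $R$.

**4.2. Proposition.** *$R$ is an equivalence relation and an étale groupoid satisfying (2.1), and each $R_n$ is an open subspace of it. There is a continuous cocycle $D$ on $R$ with $D(x,y)=\rho_n(x)/\rho_n(y)$ on each $R_n$.*

*Proof.* Let $n\le m$ and $N=R_n\cap R_m$. By (4.1.1), $N=R_n\cap(U_n\times U_m)$, which is open in $R_n$. Let $O$ be an open subset of $R_m$ on which $r$ is injective. Then $O\cap N$ is open in $R_n$, so $r(O\cap N)$ is open in $X$, and
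$$O\cap N=O\cap r^{-1}\big(r(O\cap N)\big)$$
is open in $R_m$. Such sets $O$ cover $R_m$, so $N$ is open in $R_m$ too.

The $R_n$ are therefore open subspaces of $R$. It follows that $r$ and $s$ are local homeomorphisms, and that $R$ is locally compact and second countable. It is Hausdorff, hence metrizable, because its inclusion in $X\times X$ is continuous.

If a pair in $R_n$ and a pair in $R_m$ share a coordinate, then both lie in $R_m$, by (4.1.1) and symmetry. So transitivity, continuity of the operations and the cocycle identity may all be checked within a single $R_m$, where they are clear.

To see that $D$ is well defined, let $(x,y)\in N$ and $n<i\le m$. Then $x,y\in U_i$, and $(x,y)\in R_{i-1}$ by (4.1.1), so $k_i(x)=k_i(y)$. Thus $\rho_m(x)/\rho_m(y)=\rho_n(x)/\rho_n(y)$. Being continuous on each open set $R_n$, the function $D$ is continuous. $\square$

Let $P_{\rho_n}$ be the operator of Section 3 for $(U_n,R_n,\rho_n)$. For $f\in\mathcal M^+(X)$, let $Q_n(f)$ be the extension by zero of $P_{\rho_n}(f|_{U_n})$, and let $Q_n^*(\mu)$ be the measure $A\mapsto\int Q_n(1_A)\,d\mu$.

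**4.3. Theorem.** *For a finite measure $\mu$ on $X$, the following are equivalent:*

(i) *$\mu$ is $D$-quasi-invariant;*

(ii) *$P_{\rho_n}^*(\mu|_{U_n})=\mu|_{U_n}$, for every $n$;*

(iii) *$Q_n^*(\mu)=1_{U_n}\mu$, for every $n$.*

*Proof.* By (2.2) and (A.1), condition (i) says that the measures $r^*\mu$ and $D\,s^*\mu$ agree on $R$, that is, on every $R_n$. Their restrictions to $R_n$ are the corresponding measures built from $R_n$, $\rho_n$ and $\mu|_{U_n}$. So (i) holds if and only if each $\mu|_{U_n}$ is quasi-invariant for $D|_{R_n}$, which is (ii) by (3.3). Condition (iii) is (ii) with both measures extended by zero to $X$. $\square$

## A. Appendix: Cancelling test functions

We use two textbook facts.

- Two measures coincide if they agree on a generating family which is closed under finite intersections and contains a countable cover by sets of finite measure [1: Theorem 10.3].
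- A $[0,\infty]$-valued density with respect to a $\sigma$-finite measure is unique almost everywhere [1: Theorem 16.10].

**A.1. Lemma.** *Suppose either that $S$ satisfies (2.1) and $\mathcal T=C_c^+(S)$, or that $S$ is a subspace of $X\times X$ and $\mathcal T$ consists of the functions $f(x)g(y)$ with $f,g\in C_c^+(X)$. If $\alpha$ and $\beta$ are measures on $S$ such that*
$$\int F\,d\alpha=\int F\,d\beta<\infty,\qquad\forall\,F\in\mathcal T,$$
*then $\alpha=\beta$. If moreover $\alpha=u\tau$ and $\beta=v\tau$, with $u,v\in\mathcal M^+(S)$ and $\tau$ $\sigma$-finite, then $u=v$ $\tau$-almost everywhere.*

*Proof.* In a space satisfying (2.1), the indicator of an open set is the limit of an increasing sequence in $C_c^+$. So $\alpha$ and $\beta$ agree on all open sets $V$ in the first case, and on all sets $S\cap(V\times W)$, with $V$ and $W$ open, in the second. Either family is closed under finite intersections and generates the Borel sets.

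When $V$ and $W$ are relatively compact, the indicator of such a set is dominated by a member of $\mathcal T$, so the set has finite measure. Countably many of these sets cover $S$, and the two facts above apply. $\square$

## References

[1] P. Billingsley, "Probability and Measure", third edition, Wiley, 1995.

[2] R. Bissacot, R. Exel, R. Frausino and T. Raszeja, "Quasi-invariant measures for generalized approximately proper equivalence relations", arXiv:1809.02461, 2018.

[3] L. Borsato and S. MacDonald, "Conformal measures and the Dobrushin-Lanford-Ruelle equations", arXiv:2003.05532, 2020.

[4] F. Ledrappier, "Principe variationnel et systèmes dynamiques symboliques", *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, **30** (1974), 185–202.

[5] B. D. Miller, "On the existence of cocycle-invariant Borel probability measures", arXiv:2002.09294, 2020.

[6] J. Renault, "The Radon-Nikodym problem for approximately proper equivalence relations", *Ergodic Theory Dynam. Systems*, **25** (2005), 1643–1672.

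[7] V. A. Rokhlin, "On the fundamental ideas of measure theory", *Mat. Sbornik (N.S.)*, **25(67)** (1949), 107–150.
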